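\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\kl}{\mathrm{Kl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Kloosterman sums over prime moduli]{Cancellation in Kloosterman sums over prime moduli for almost all small parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11L05, 11L20, 11L40, 11N36}
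\keywords{Kloosterman sum, prime moduli, twisted multiplicativity, sign changes, Sato--Tate conjecture}

\begin{abstract}
Let $\kl(m;n)$ be the normalized Kloosterman sum and fix $a\neq0$. The standard methods give cancellation in the sum over primes $\sum_{p\le X}\kl(ak^2;p)$, for almost all $k\le K$, only when $K$ is larger than $X$. We prove a power saving for almost all $k\le X^{1/3+\varepsilon}$. Using the generalized Riemann hypothesis for Dirichlet $L$-functions, a proof of which was announced in November 2026, we obtain cancellation for almost all $k\le(\log X)^{8+\varepsilon}$.

We also show that, for most $k\le X^{1/2+\varepsilon}$, the sum $\kl(ak^2;p)$ takes each sign on a positive proportion of the primes $p\le X$. The case of a fixed $k$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

The normalized Kloosterman sum
\[
\kl(m;n)\coloneqq\frac{S(m,1;n)}{\sqrt n},\qquad
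S(r,s;n)\coloneqq\sumstar_{x\bmod n}e\Big(\frac{rx+s\overline x}{n}\Big),
\]
is real and satisfies the Weil bound $|\kl(m;n)|\le\tau(n)$; see \cite[Corollary 11.12]{IK}. Throughout the paper $a\ne0$ is a fixed integer, and
\[
F(k;n)\coloneqq\kl(ak^2;n),\qquad \cS(k;X)\coloneqq\sum_{p\le X}F(k;p).
\]
If $p\nmid k$, then $\sqrt p\,F(k;p)=S(ak,k;p)$ is the conjugate of $S(a,1;p)$ under $e(1/p)\mapsto e(k/p)$. Thus $k$ records the choice of additive character.

The horizontal Sato--Tate conjecture of Katz \cite{Katz80} predicts that $\cS(k;X)=o(\pi(X))$ for every fixed $k\ge1$, and that each sign occurs for half of the primes. Both predictions are open. For a fixed parameter, the known results allow composite moduli. Kuznetsov \cite{Kuz} proved cancellation over all moduli. Fouvry and Michel \cite{FM} found both signs among the moduli with at most $23$ prime factors. After a series of improvements, this number was recently reduced to $3$ by Matom\"aki and Xi \cite{MX} and by Hu, Liu and Zhang \cite{HLZ}; see \cite{MX} for the history.

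If the moduli are to be prime, one may instead let the parameter grow with $X$. The aim is then to keep it as small as possible, which leads to two problems.
\begin{enumerate}
\item[(I)] How small can $K$ be if $\cS(k;X)=o(\pi(X))$ is to be proved for almost all $k\le K$? In particular, can $K$ be smaller than the moduli?
\item[(II)] For such $K$ and a typical $k\le K$, does $F(k;p)$ take each sign on a positive proportion of the primes $p\le X$?
\end{enumerate}

The vertical Sato--Tate law of Katz \cite{Katz88} holds in intervals of length $p^{1/2+\varepsilon}$, by work of Michel \cite{Mic}. This controls the signed average of $\cS(k;X)$ over $k\le X^{1/2+\varepsilon}$, but not the size of its terms. An almost-all statement requires correlations between two different primes. Shparlinski \cite{Shp} proved the Sato--Tate law over $p\le X$ for almost all of the sums $S(r,s;p)$ with $|r|\le R_1$ and $|s|\le R_2$, provided that $R_1R_2\ge X^{2+\varepsilon}$. In our setting, completing the sum over $k$ modulo $pp'$ gives
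\begin{equation}\label{eq:old}
\sum_{k\le K}|\cS(k;X)|^2\ll K\pi(X)+\pi(X)^2X\log X.
\end{equation}
This is no better than the trivial bound $K\pi(X)^2$ when $K\le X\log X$. We know of no earlier nontrivial estimate with $K\le X$, with or without the Riemann hypothesis.

Our first theorem brings $K$ down to a power of $\log X$. By GRH we mean the Riemann hypothesis for all Dirichlet $L$-functions.

\begin{theorem}\label{thm:log}
Assume GRH. For $2\le K\le X$ we have
\begin{equation}\label{eq:main}
\sum_{k\le K}|\cS(k;X)|^2\ll K^{1/2}X^2(\log X)^2\log K.
\end{equation}
In particular, if $(\log X)^{8+\varepsilon}\le K\le X$, then $\cS(k;X)=o(\pi(X))$ for all but $o(K)$ integers $k\le K$. Moreover, for every $k$ outside a set of natural density zero,
\begin{equation}\label{eq:uniform}
\cS(k;X)\ll k^{-1/17}\pi(X)\qquad\text{for all }\ 2k\le X\le\exp(k^{1/17}).
\end{equation}
\end{theorem}

\begin{rmk}
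A proof of GRH, formalized in Lean, was announced on 20 November 2026 \cite{Alp}, and a written proof is given in \cite{Liu}. Granting that work, Theorem~\ref{thm:log} is unconditional. It is very recent and we have not checked it, so we display GRH as a hypothesis.
\end{rmk}

The second theorem uses no hypothesis.

\begin{theorem}\label{thm:third}
Let $0<\varepsilon<1/10$ and $X^{1/3+\varepsilon}\le K\le X^{1-\varepsilon}$. Then
\[
\sum_{k\le K}|\cS(k;X)|\ll KX^{1-\delta},\qquad\delta=10^{-5}\varepsilon.
\]
\end{theorem}

\begin{rmk}
At the lower end, $k$ lies well below the P\'olya--Vinogradov range of a single modulus. Even the parameter $ak^2\ll X^{2/3+2\varepsilon}$ is smaller than a typical modulus.
\end{rmk}

For Problem II, put $\pi^\pm(k;X)\coloneqq\#\{p\le X:\pm F(k;p)>0\}$.

\begin{theorem}\label{thm:sign}
Let $0<\varepsilon,\rho<1/10$, and let $X$ be large in terms of $a$, $\varepsilon$ and $\rho$.
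\begin{enumerate}
\item If $X^{1/2+\varepsilon}\le K\le X^{1-\varepsilon}$, then for all but at most $\rho K$ integers $k\le K$, both $\pi^+(k;X)$ and $\pi^-(k;X)$ are at least $\rho\,\pi(X)/20$.
\item Assume GRH, and also the Riemann hypothesis for the $L$-functions of elliptic curves over $\Q$ twisted by Dirichlet characters. If $(\log X)^{8+\varepsilon}\le K\le X$, then for all but at most $\rho K$ integers $k\le K$, both $\pi^+(k;X)$ and $\pi^-(k;X)$ are at least $(\frac18-\rho)\pi(X)$.
\end{enumerate}
\end{theorem}

\begin{rmk}
Part (1) is unconditional, whereas the hypothesis on elliptic curves in part (2) is unproved. All three theorems require $k$ to grow with $X$, so they do not settle any case of Katz's conjecture. The proofs also use the shape $ak^2$ of the parameter.
\end{rmk}

\subsection*{Outline of the proof}
For $p\nmid2a$ there is the classical identity
\[
F(k;p)=\frac1{\sqrt p}\sum_{h\bmod p}\leg{h^2-4a}{p}e\Big(\frac{kh}p\Big).
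\]
Summing over $p$ first, even with square-root cancellation for every $h$, gives only $\cS(k;X)\ll X^{1+\varepsilon}$. To do better, we view $\cS(k;X)$ as the $k$-th Fourier coefficient of a signed measure on the fractions $h/p$, and estimate the mass of intervals of length about $1/K$. Such an interval is close to a fraction $u/v$ with $v\le\sqrt K$. The substitution $l=hv-up$ gives
\[
\leg{h^2-4a}p=\leg{l^2-4av^2}p,\qquad l\ll X/\sqrt K.
\]
So we have only $X/\sqrt K$ character sums over primes instead of $X$. This is the source of the saving in Theorem~\ref{thm:log}.

For Theorem~\ref{thm:third} we use Vaughan's identity. The linear sums are bounded by spectral theory. In the bilinear sums, twisted multiplicativity takes the form
\[
F(xn+ym;mn)=F(x;m)F(y;n).
\]
The sum over $k$ thus becomes a bilinear form in the vectors $(m,x)$ and $(n,y)$, whose kernel depends only on a determinant. Two applications of the Cauchy--Schwarz inequality and a double count of lattices show that the form is small, unless the kernel correlates with an additive character of small modulus. That case is excluded by the quadratic large sieve.

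Several of these devices have earlier uses. The passage to short intervals is Gallagher's lemma \cite{Gal}. Changing variables at a nearby rational is the method of Wolke \cite{Wol} and of Baier and Zhao \cite{BZ} for counting fractions with special denominators. The characters attached to $h^2-4$ are linked to $S(k,k;n)$ in work on the prime geodesic theorem \cite{Iwa}. Removing one factor of a Kloosterman sum by Cauchy--Schwarz goes back at least to \cite[Proposition 7.2]{FM}, and the switch to a complementary divisor comes from Linnik's dispersion method.

Section~\ref{sec:pre} collects the tools. The three theorems are proved in Sections~\ref{sec:log}, \ref{sec:third} and~\ref{sec:sign}. The Appendix treats Birch sums and roots of polynomial congruences.

\subsection*{Notation and convention}
The letter $p$ denotes a prime, $e(t)=e^{2\pi it}$, and $\tau$ is the divisor function. A star restricts a sum to reduced residues, and $\overline x$ is the inverse of $x$ to the relevant modulus. We write $m\sim M$ for $M<m\le2M$. Sums over $k\le K$ start at $k=1$. The number $\eta>0$ is arbitrarily small. Implied constants may depend on $a$, $\varepsilon$, $\eta$ and on the order of a derivative. We write $A\lessapprox B$ if $A\ll X^\eta B$ for every $\eta>0$. Finally, $\cN$ is the set of square-free positive integers coprime to $2a$.

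\section{Preliminaries}\label{sec:pre}

\subsection{Algebraic properties of Kloosterman sums}

\begin{lemma}\label{lm:alg}
For all $k\in\Z$ and $(m,n)=1$,
\begin{equation}\label{eq:tm}
F(k;mn)=F(k\overline n;m)F(k\overline m;n).
\end{equation}
For all $k\in\Z$ and $n\in\cN$,
\begin{equation}\label{eq:jac}
F(k;n)=\frac1{\sqrt n}\sum_{h\bmod n}\leg{h^2-4a}{n}e\Big(\frac{kh}n\Big).
\end{equation}
\end{lemma}

\begin{proof}
The Chinese remainder theorem gives \eqref{eq:tm}, and it gives the same relation for the right side of \eqref{eq:jac}. So we may take $n=p\nmid2a$. If $p\mid k$, both sides of \eqref{eq:jac} equal $-p^{-1/2}$. Otherwise $\sqrt p\,F(k;p)=\sum^*_xe(k(ax+\overline x)/p)$, and $ax+\overline x\equiv h$ has $1+(\frac{h^2-4a}p)$ solutions.
\end{proof}

\begin{lemma}\label{lm:vertical}
As $p\to\infty$, uniformly for $K\ge p^{1/2+\varepsilon}$, the numbers $F(k;p)$ with $k\le K$ become equidistributed in $[-2,2]$ for the measure $\frac1{2\pi}\sqrt{4-t^2}\,dt$.
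\end{lemma}

\begin{proof}
This is the argument of \cite[\S2]{Mic}. The Kloosterman sheaf has geometric monodromy group $\mathrm{SL}_2$ \cite[Theorem 11.1]{Katz88}. This group is connected, so it is unchanged by pull-back along $k\mapsto ak^2$. For $j\ge1$, the $j$-th symmetric power of the pull-back is therefore geometrically irreducible of rank at least two, with conductor $O_j(1)$. By Deligne's theorem and completion, the $j$-th Weyl sum over $k\le K$ is $O_j(Kp^{-1/2}+p^{1/2}\log p)=o(K)$.
\end{proof}

\subsection{Analytic tools}

\begin{lemma}\label{lm:grh}
Let $X\ge2$ and $1\le Y\le X$, and let $J\subseteq(Y,2Y]$ be an interval. Let $b(p)$ be either $\chi(p)$ for a non-principal Dirichlet character $\chi$, or $\psi(p)\lambda_g(p)$, where $\psi$ is a Dirichlet character and $\lambda_g(p)$ is the normalized eigenvalue of a cuspidal newform $g$ of weight $1$ or $2$. Suppose that the moduli and the level are $X^{O(1)}$, and that the associated $L$-function satisfies the Riemann hypothesis. Then
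\[
\sum_{p\in J}b(p)p^{-1/2}\ll\log X.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 5.15]{IK}, we have $\sum_{p\le y}b(p)\log p\ll y^{1/2}\log y\log X$ for $2\le y\le2X$. Here the prime powers and the $O(\log X)$ ramified primes are absorbed in the error. Now apply partial summation.
\end{proof}

The next lemma is \cite[Theorem 9]{DI} with $r=1$ and with one frequency equal to $\pm1$. We have inserted the bound $\lambda_1\ge\frac14-(\frac7{64})^2$ of Kim and Sarnak \cite{KS}.

\begin{lemma}[Deshouillers--Iwaniec]\label{lm:DI}
Let $s\ge1$ be an integer, $C\ge1$ and $\frac12\le M\le C^2$. Let $W$ be smooth and supported in $[C,2C]$, with $|W^{(i)}|\le C^{-i}$ for $0\le i\le6$. For any complex numbers $\gamma_m$,
\[
\sum_{m\sim M}\gamma_m\sum_{s\mid c}W(c)S(\pm m,1;c)\ll C^{1+\eta}\Big(\frac C{\sqrt M}\Big)^{7/32}\Big(1+\sqrt{\frac Ms}\Big)\Big(\sum_m|\gamma_m|^2\Big)^{1/2}.
\]
\end{lemma}

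We need two large sieve inequalities. For $Q,N\ge1$ and complex $c_n$,
\begin{align}
\sum_{q\le Q}\ \sumstar_{j\bmod q}\Big|\sum_{n\le N}c_ne\Big(\frac{jn}q\Big)\Big|^2&\le(Q^2+N)\sum_n|c_n|^2,\label{eq:LS}\\
\sum_{\chi}\Big|\sum_{n\le N}c_n\chi(n)\Big|^2&\ll(QN)^\eta(Q+N)N\max_n|c_n|^2,\label{eq:HB}
\end{align}
where $\chi$ runs over the real primitive characters of conductor at most $Q$. The first is classical \cite[Theorem 7.11]{IK}. The second is due to Heath-Brown \cite[Corollaries 2 and 3]{HB}.

\subsection{Definitions and some preparatory lemmas}

Suppose that a function $\lambda_p\colon\Z/p\Z\to\mathbb C$ is given for every prime $p$, and put
\[
\widehat\lambda_p(k)\coloneqq\frac1{\sqrt p}\sum_{h\bmod p}\lambda_p(h)e\Big(\frac{kh}p\Big).
\]
For coprime integers $l,v$ with $1\le v\le Y$, define
\[
E_Y(l,v)\coloneqq\max_J\bigg(\frac1{\varphi(v)}\sum_{\psi\bmod v}\Big|\sum_{p\in J}\frac{\psi(p)\lambda_p(l\overline v)}{\sqrt p}\Big|^2\bigg)^{1/2},
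\]
where $J$ runs over the subintervals of $(Y,2Y]$.

\begin{lemma}\label{lm:farey}
Let $2\le K\le X$ and $V=\sqrt K$. Suppose that $\widehat\lambda_p(k)\ll1$ for all $p$ and $k$, and that
\begin{equation}\label{eq:hyp}
\sum_{\substack{|l|\le4Y/V\\(l,v)=1}}E_Y(l,v)\ll\frac{\sqrt{XY}}V\log X\qquad(1\le v\le V\le Y\le X).
\end{equation}
Then
\[
\sum_{k\le K}\Big|\sum_{p\le X}\widehat\lambda_p(k)\Big|^2\ll K^{1/2}X^2(\log X)^2\log K.
\]
\end{lemma}

\begin{proof}
The primes $p\le V$ contribute $O(KV^2)=O(K^2)$, which is acceptable. Put $B(k)=\sum_{V<p\le X}\widehat\lambda_p(k)$ and
\[
G(\theta)=\sum_{V<p\le X}\frac1{\sqrt p}\sum_{\substack{h\in\Z\\|h/p-\theta|\le1/(4K)}}\lambda_p(h).
\]
The function $G$ has period $1$, and for $k\ne0$ we have
\[
\int_0^1G(\theta)e(k\theta)\,d\theta=B(k)\,\frac{\sin(\pi k/(2K))}{\pi k}.
\]
The last factor is at least $1/(\pi K)$ for $1\le k\le K$. Bessel's inequality and Dirichlet's approximation theorem give
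\begin{equation}\label{eq:arcs}
\sum_{k\le K}|B(k)|^2\ll K^2\sum_{v\le V}\int_{|\beta|\le1/(vV)}\ \sumstar_{u\bmod v}\Big|G\Big(\frac uv+\beta\Big)\Big|^2d\beta.
\end{equation}

Fix $v$ and $\beta$. For $Y=V,2V,4V,\dots$ with $Y<X$, let $G_Y$ be the part of $G$ with $p\sim Y$. Substitute $l=hv-up$. For each $p$, the new variable runs over the integers $l\equiv-up\pmod v$. Since $p>v$, we have $(l,v)=1$ and $h\equiv l\overline v\pmod p$. The condition on $h/p$ becomes
\[
\Big|\frac l{vp}-\beta\Big|\le\frac1{4K}.
\]
It forces $|l|\le4Y/V$. Together with $p\sim Y$ and $p\le X$, it confines $p$ to an interval $J_l$ which does not depend on $u$. Hence
\[
G_Y\Big(\frac uv+\beta\Big)=\sum_{\substack{|l|\le4Y/V\\(l,v)=1}}\ \sum_{\substack{p\in J_l\\p\equiv-l\overline u\ (\mathrm{mod}\ v)}}\frac{\lambda_p(l\overline v)}{\sqrt p}.
\]
As $u$ varies, $-l\overline u$ runs over the reduced classes modulo $v$. By orthogonality of characters, the inner sum has $\ell^2$-norm in $u$ at most $E_Y(l,v)$. We apply Minkowski's inequality in $l$ and $Y$, and then \eqref{eq:hyp}, to obtain
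\[
\sumstar_{u\bmod v}\Big|G\Big(\frac uv+\beta\Big)\Big|^2\ll\frac{X^2(\log X)^2}{V^2}.
\]
Thus \eqref{eq:arcs} is $\ll K^2V^{-3}X^2(\log X)^2\log K$, as required.
\end{proof}

The remaining lemmas are needed only for Theorem~\ref{thm:third}.

\begin{lemma}\label{lm:quad}
Let $1\le q\le L$ and $M,N\ge1$. Let $\alpha_m$ and $\beta_n$ be bounded by $1$ and supported on odd $m\le M$ and odd $n\le N$. Then
\[
\sum_{|l|\le L}\bigg|\sum_{(m,n)=1}\alpha_m\beta_n\leg{l^2-4aq^2}{mn}\bigg|\ll(LMN)^{1/2+\eta}(L+M)^{1/2}(L+N)^{1/2}.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:fourth}
\sum_{|l|\le L}\Big|\sum_m\alpha_m\leg{l^2-4aq^2}m\Big|^4\ll(LM)^\eta(L^2+M^2)M^2.
\end{equation}
The terms with $l^2=4aq^2$ contribute $O(1)$. Otherwise write $l^2-4aq^2=ds^2$ with $d$ square-free and $s\ge1$, so that $|d|\ll L^2$.

Each $d$ arises from $O(L^\eta)$ values of $l$. For $d=1$ this follows from the divisor bound. For $d\ne1$, the number $l+s\sqrt d$ generates one of at most $\tau(4|a|q^2)$ ideals, and each ideal has $O(\log2L)$ generators whose conjugates are $O(L)$.

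Removing the condition $(m,s)=1$ by M\"obius inversion, we bound the $l$-th term of \eqref{eq:fourth} by
\[
\tau(s)^3\sum_{g\le M}\Big|\sum_{m\le M/g}\alpha_{gm}\leg dm\Big|^4.
\]
The square of the inner sum has length $(M/g)^2$ and divisor-bounded coefficients. Applying \eqref{eq:HB} to it and summing over $g$ gives \eqref{eq:fourth}.

To prove the lemma, write $1_{(m,n)=1}=\sum_{g\mid(m,n)}\mu(g)$ and use H\"older's inequality with exponents $2,4,4$. By \eqref{eq:fourth}, applied with lengths $M/g$ and $N/g$, each $g$ contributes at most $1/g$ times the stated bound. The sum over $g$ costs a logarithm.
\end{proof}

The following count is a form of the multiplication rule for Hecke operators.

\begin{lemma}\label{lm:hecke}
Let $\mathbf k_1,\mathbf k_2\in\Z^2$ be nonzero. The number of sublattices of index $d$ in $\Z^2$ which contain both vectors is the sum of the positive integers $g$ such that
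\[
g\mid d,\qquad\mathbf k_1,\mathbf k_2\in g\Z^2,\qquad dg\mid\det(\mathbf k_1,\mathbf k_2).
\]
\end{lemma}

\begin{proof}
Both quantities are multiplicative in $d$, so let $d=p^r$. After a change of basis, the two vectors span $s_1\Z\times s_2\Z$ with $s_1\mid s_2$, where $s_2=0$ is allowed. Let $\sigma_1\le\sigma_2\le\infty$ be the $p$-adic valuations of $s_1$ and $s_2$.

The lattices of index $p^r$ have bases $(p^i,b)$, $(0,p^{r-i})$, with $0\le i\le r$ and $b$ taken modulo $p^{r-i}$. Such a lattice contains $s_1\Z\times s_2\Z$ exactly when $i\le\sigma_1$, $r-i\le\sigma_2$ and $p^{r-i}\mid bp^{\sigma_1-i}$. For each admissible $i$ there are $p^{\min(r,\sigma_1)-i}$ choices of $b$. The total is the sum of $p^j$ over $0\le j\le\min(r,\sigma_1,\sigma_1+\sigma_2-r)$, which is the asserted value.
\end{proof}

\begin{lemma}\label{lm:lattice}
Let $D,U,Q\ge1$. Let $\xi_1,\xi_2\colon\Z\to\mathbb C$ be bounded by $1$ and supported in $[1,U]$. Suppose that
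\begin{equation}\label{eq:unif}
\Big|\sum_k\xi_1(k)e\Big(\frac{jk}q\Big)\Big|\le\frac UQ\qquad(j\in\Z,\ q\le Q^2),
\end{equation}
a condition which always holds if $Q=1$. Then
\[
\sum_{[\Z^2:\cL]\le D}\Big|\sum_{(k,k')\in\cL}\xi_1(k)\xi_2(k')\Big|^2\ll(DU)^\eta\Big(DU^2+\frac{U^4}Q\Big).
\]
\end{lemma}

\begin{proof}
Put $\Gamma_g(\theta)=\sum_{k,k'}\xi_1(gk)\overline{\xi_2(gk')}e(kk'\theta)$. Expand the square, apply Lemma~\ref{lm:hecke}, and write the index as $gd$. Detecting the divisibility of the determinant by additive characters, we find that the left side equals
\[
\sum_{g\le U}g\sum_{d\le D/g}\frac1d\sum_{j\bmod d}\Big|\Gamma_g\Big(\frac jd\Big)\Big|^2
\ll\log(2D)\sum_{g\le U}g\sum_{q\le D}\frac1q\ \sumstar_{j\bmod q}\Big|\Gamma_g\Big(\frac jq\Big)\Big|^2.
\]
The polynomial $\Gamma_g$ has length $U^2/g^2$ and divisor-bounded coefficients. For $Q_1\ge1$, dyadic summation of \eqref{eq:LS} gives
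\[
\sum_{Q_1\le q\le D}\frac1q\ \sumstar_{j\bmod q}\Big|\Gamma_g\Big(\frac jq\Big)\Big|^2\ll U^\eta\Big(D+\frac{U^2}{g^2Q_1}\Big)\frac{U^2}{g^2}.
\]
Taking $Q_1=Q$ disposes of the terms with $q>Q$, and taking $Q_1=1$ disposes of those with $g>Q$.

Suppose that $g,q\le Q$. For any integer $j$,
\[
\sum_k\xi_1(gk)e\Big(\frac{jk}q\Big)=\frac1g\sum_{i\bmod g}\sum_k\xi_1(k)e\Big(\frac{(j+iq)k}{gq}\Big),
\]
which is at most $U/Q$ in absolute value by \eqref{eq:unif}. Hence $|\Gamma_g(j/q)|\le U^2/(gQ)$. These terms contribute $O(U^4Q^{-1}\log(2D)\log(2U))$.
\end{proof}

\section{Proof of Theorem \ref{thm:log}}\label{sec:log}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Take $\lambda_p(h)=(\frac{h^2-4a}p)$ for $p\nmid2a$, and $\lambda_p=0$ otherwise. By \eqref{eq:jac}, we have $\widehat\lambda_p(k)\ll1$ and $\cS(k;X)=\sum_{p\le X}\widehat\lambda_p(k)+O(1)$. Since $V\le\sqrt X$, Lemma~\ref{lm:E} below implies \eqref{eq:hyp}. So Lemma~\ref{lm:farey} gives \eqref{eq:main}.

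It follows that, for any $\rho>0$,
\begin{equation}\label{eq:cheb}
\#\{k\le K:|\cS(k;X)|>\rho\,\pi(X)\}\ll\rho^{-2}K^{1/2}(\log X)^4\log K.
\end{equation}
This proves the second assertion.

For the last one, let $K$ be a power of $2$, and put $\rho=K^{-1/17}$ and $X_i=K(1+\rho)^i$. There are $O(\rho^{-2})$ indices $i\ge0$ with $X_i\le e^{1/\rho}$. By \eqref{eq:cheb}, the bound $|\cS(k;X_i)|\le\rho\,\pi(X_i)$ holds for all of them, unless $k$ belongs to a set of size
\[
\ll\rho^{-8}K^{1/2}\log K=K^{33/34}\log K.
\]
The Brun--Titchmarsh inequality gives $\pi(X_{i+1})-\pi(X_i)\ll\rho\,\pi(X_i)$. Hence \eqref{eq:uniform} holds for all the remaining $k\in(K/2,K]$.
\end{proof}

\begin{lemma}\label{lm:E}
Assume GRH. With the above choice of $\lambda_p$, the left side of \eqref{eq:hyp} is $\ll YV^{-1}\log X+\sqrt Y$.
\end{lemma}

\begin{proof}
Let $(l,v)=1$ and $\Delta=l^2-4av^2$, so that $(\Delta,v)=1$. If $\Delta=0$, then $E_Y(l,v)=0$. Otherwise, for $p>v$,
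\[
\psi(p)\lambda_p(l\overline v)=\psi(p)\leg{4a^2\Delta}p
\]
is the value at $p$ of a Dirichlet character of modulus $4a^2|\Delta|v=X^{O(1)}$.

This character is principal for at most one $\psi$, and only if the discriminant of $\Q(\sqrt\Delta)$ divides $v$. As $(\Delta,v)=1$, that requires $\Delta=\pm s^2$. The equations $l^2\mp s^2=4av^2$ have $O(\tau(4|a|v^2))=O(\sqrt{\varphi(v)})$ solutions. For these $l$ we estimate the principal character trivially and the others by Lemma~\ref{lm:grh}, obtaining
\[
E_Y(l,v)\ll\log X+\sqrt{Y/\varphi(v)}.
\]
For every other $l$, Lemma~\ref{lm:grh} gives $E_Y(l,v)\ll\log X$. Summing over $l$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:third}}\label{sec:third}

We may assume that $X$ is large. Put
\[
P=X^{\varepsilon/1000},\qquad R=P^{10}(X/K)^{1/2},
\]
so that $R\le X^{1/3}$. Let $f_k(n)=F(k;n)$ for $n\in\cN$, and $f_k(n)=0$ otherwise. We shall consider bilinear sums
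\begin{equation}\label{eq:T}
T(k)\coloneqq\sum_{m\sim M}\sum_{n\sim N}\alpha_m\beta_nf_k(mn),
\end{equation}
where $\alpha_m$ and $\beta_n$ are bounded by $1$ and supported on $\cN$, and
\begin{equation}\label{eq:MN}
\tfrac12\le N\le M\le X/R=P^{-10}(KX)^{1/2},\qquad MN\le X.
\end{equation}
The Weil bound gives $T(k)\lessapprox MN$.

\begin{proof}[Proof of Theorem~\ref{thm:third}]
By partial summation, and since $P^{1/96}=X^{\varepsilon/96000}$, it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{k\le K}\Big|\sum_{n\le Y}\Lambda(n)f_k(n)\Big|\lessapprox KXP^{-1/96}\qquad(Y\le X).
\end{equation}
We use Vaughan's identity
\[
\Lambda=\Lambda_{\le R}+\mu_{\le R}*\log-\mu_{\le R}*\Lambda_{\le R}*1+\mu_{>R}*\Lambda_{>R}*1.
\]
The first term contributes $\lessapprox KR$. The second is covered by Lemma~\ref{lm:I} below, after the logarithm is removed by partial summation. The same lemma covers the part of the third term in which the argument of $\mu_{\le R}*\Lambda_{\le R}$ is at most $R$.

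The remaining terms are bilinear, with coefficients $O(\log X)$. Both variables are at most $X/R$, because $R^2\le X/R$. Split them into dyadic ranges and remove the condition $mn\le Y$ by \cite[Lemma 13.11]{IK}. This costs a power of $\log X$ and twists the coefficients by $m^{it}$ and $n^{it}$. We are left with sums \eqref{eq:T} subject to \eqref{eq:MN}, so Lemma~\ref{lm:II} completes the proof of \eqref{eq:goal}.
\end{proof}

It remains to estimate the linear and the bilinear sums.

\begin{lemma}\label{lm:I}
For $Y\le X$ we have
\[
\sum_{r\le R}\sum_{k\le K}\Big|\sum_{\substack{n\le Y\\r\mid n}}f_k(n)\Big|\lessapprox\frac{KX}P.
\]
\end{lemma}

\begin{proof}
By the Weil bound, any set of $O(X/P)$ values of $n$ contributes $\lessapprox KX/P$. We may therefore replace the cutoff $n\le Y$ by a sum of $O(\log X)$ smooth weights $W$. Each is supported in an interval $[C,2C]$ with $X/(2P)\le C\le X$, and satisfies $W^{(i)}\ll(P/C)^i$.

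Next write
\[
1_{\cN}(n)=\sum_{g\mid(n,2a)}\mu(g)\sum_{b^2\mid n}\mu(b).
\]
The terms with $b>P$ again contribute $\lessapprox KX/P$. In the others, $n$ runs over the multiples of $s=\operatorname{lcm}(r,g,b^2)\ll RP^2$, and each $s$ occurs at most $\tau(s)^3$ times.

Apply Lemma~\ref{lm:DI} to the integers $m=|a|k^2$ in dyadic ranges $m\sim M\ll K^2$, choosing $\gamma_m=\pm1$ to remove the absolute values. The condition $M\le C^2$ holds because $K\le X^{1-\varepsilon}$. Since $\sum|\gamma_m|^2\ll\sqrt M$, the resulting bound increases with $M$ and with $C$. Hence
\[
\sum_{k\le K}\Big|\sum_{s\mid n}W(n)F(k;n)\Big|\lessapprox P^6(KX)^{1/2}\Big(\frac XK\Big)^{7/32}\Big(1+\frac K{\sqrt s}\Big).
\]
The sum of the last factor over $s\ll RP^2$ is $\ll P^2K\sqrt R=P^7K(X/K)^{1/4}$. The total is therefore $\lessapprox P^{13}KX(X/K)^{-1/32}$. This suffices, since $(X/K)^{1/32}\ge P^{31}$.
\end{proof}

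For the bilinear sums, we first show that $T$ has little correlation with additive characters of small modulus.

\begin{lemma}\label{lm:major}
For $q\le P$, $j\in\Z$ and $u\le K$ we have
\[
\sum_{k\le u}T(k)e\Big(\frac{jk}q\Big)\lessapprox\frac{KX}P.
\]
\end{lemma}

\begin{proof}
With an error $\lessapprox KX/P$, replace the cutoff $k\le u$ by a smooth weight $w$ supported in $[0,K]$, with $w^{(i)}\ll(P/K)^i$. The transform $\widehat w(z)=\int w(t)e(tz)\,dt$ satisfies
\begin{equation}\label{eq:what}
\widehat w^{(i)}(z)\ll_{A}K^{i+1}(1+K|z|/P)^{-A}
\end{equation}
for every $A>0$. For $c=mn\in\cN$, formula \eqref{eq:jac} and Poisson summation give
\[
\sum_kw(k)e\Big(\frac{jk}q\Big)F(k;c)=\sum_{h\in\Z}\leg{h^2-4a}cU_l(c),
\]
where
\[
l=hq+jc,\qquad U_l(c)=\frac1{\sqrt c}\,\widehat w\Big(\frac l{qc}\Big).
\]
Put $H=X/K$ and $L=P^3H$. Since $qc\le4PX$, the terms with $|l|>L$ are negligible by \eqref{eq:what}.

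Fix the classes of $m$ and $n$ modulo $q^2$, in one of at most $P^4$ ways. This fixes $m_0=(m,q)$ and $n_0=(n,q)$. We may suppose that they are coprime, since $f_k(mn)=0$ otherwise. Write $m=m_0m_1$ and $n=n_0n_1$. Then $m_0n_0\mid q$ and $(m_1n_1,q)=1$. Whether $h=(l-jmn)/q$ is an integer now depends only on $l$, and so does its class modulo $q$. In the factorization
\[
\leg{h^2-4a}{mn}=\leg{h^2-4a}{m_0n_0}\leg{l^2-4aq^2}{m_1n_1},
\]
the first factor therefore depends only on $l$. The condition $(m,n)=1$ becomes $(m_1,n_1)=1$.

By \eqref{eq:what}, we have $c^iU_l^{(i)}(c)\ll KP^ic^{-1/2}$ for $i\le2$, uniformly in $l$. So partial summation in $m$ and $n$ removes $U_l(mn)$ at the cost of a factor $KP^2(MN)^{-1/2}$. Lemma~\ref{lm:quad}, applied to the variables $m_1$ and $n_1$, now bounds the whole sum by
\[
\lessapprox P^6K\big(L(L+M)(L+N)\big)^{1/2}\ll P^{11}K\big(H^3+H^2M+HX\big)^{1/2}.
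\]
We have $H\le X^{2/3-\varepsilon}$, and $H^2M\le H^{3/2}X$ by \eqref{eq:MN}. Thus the last expression is $\ll P^{11}KX^{1-3\varepsilon/4}\le KX/P$.
\end{proof}

The next lemma does not involve Kloosterman sums. Put $Z=P^{1/12}$.

\begin{lemma}\label{lm:det}
Assume \eqref{eq:MN} and $MN\ge K$. Let $\xi\colon\Z\to\mathbb C$ be bounded by $1$ and supported in $[1,K]$, with
\begin{equation}\label{eq:xi}
\Big|\sum_{k\le u}\xi(k)e\Big(\frac{jk}q\Big)\Big|\le\frac K{Z^6}\qquad(u\le K,\ j\in\Z,\ q\le P).
\end{equation}
Let $A(m,x)$ and $B(n,y)$ be bounded by $1$, with $B(n,y+n)=B(n,y)$. Then
\[
\sum_{m\sim M}\sum_{0\le x<m}\sum_{n\sim N}\sum_{y\in\Z}A(m,x)B(n,y)\xi(xn+ym)\lessapprox\frac{KX}{\sqrt Z}.
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\phi\ge0$, supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$. By Cauchy--Schwarz, the sum in the lemma is $\ll M\Omega^{1/2}$, where
\[
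\Omega=\sum_m\phi\Big(\frac mM\Big)\sum_{0\le x<m}\Big|\sum_{n\sim N}\sum_yB(n,y)\xi(xn+ym)\Big|^2.
\]
We shall prove that
\begin{equation}\label{eq:Omega}
\Omega\lessapprox K^2N^2/Z+KMN.
\end{equation}
This suffices, because $M(KMN)^{1/2}\le KXP^{-10}$ by \eqref{eq:MN}.

Expand the square with variables $(n,y)$ and $(n',y')$, and put
\[
k=xn+ym,\qquad k'=xn'+y'm,\qquad d=yn'-y'n.
\]
Then
\begin{equation}\label{eq:switch}
kn'-k'n=dm.
\end{equation}
Hence $|d|\le D\coloneqq4KN/M$ in every nonzero term. Note that $D\le4K$ and $D\le4N^2$.

\smallskip
\emph{The terms with $|d|\le D/Z$.} We count these trivially. A term is determined by $k,k',n,n',m$ and $x$. Let $g=\gcd(k,k',n,n')$. The congruences $xn\equiv k$ and $xn'\equiv k'\pmod m$ have at most $\gcd(m,n,n')$ common solutions, and none unless this number divides $g$. So there are at most $g$ choices of $x$.

If $d=0$, then $kn'=k'n$. For each $g$ there are $\lessapprox KN/g^2$ such quadruples, and there are $O(M)$ choices of $m$. The contribution is $\lessapprox KMN$.

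If $d\ne0$, then \eqref{eq:switch} leaves $\lessapprox1$ choices of $m$ for each quadruple. It also gives $kn'-k'n\ll KN/Z$, so $k$ lies in an interval of length $O(K/Z)$ determined by $k',n,n'$. The contribution is
\[
\lessapprox\sum_gg\cdot\frac{KN^2}{g^3}\Big(\frac K{gZ}+1\Big)\ll\frac{K^2N^2}Z+KN^2.
\]
Both contributions are within \eqref{eq:Omega}.

\smallskip
\emph{The terms with $D/Z<|d|\le D$.} We may assume that $D\ge1$. The substitution $(x,y,y')\mapsto(x+m,y-n,y'-n')$ preserves $k$, $k'$, $d$ and the summand. So we may replace the condition $0\le x<m$ by $0\le y<n$, and let $x$ run over $\Z$.

Fix $n,y,n',y'$. The map $(x,m)\mapsto(k,k')$ is a bijection from $\Z^2$ onto the lattice
\[
\cL=\Z(n,n')+\Z(y,y'),
\]
which has index $|d|$. By \eqref{eq:switch}, the sum over $x$ and $m$ equals
\begin{equation}\label{eq:inner}
\sum_{(k,k')\in\cL}\xi(k)\overline{\xi(k')}\,\phi\Big(\frac{kn'-k'n}{dM}\Big).
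\end{equation}
Insert the factor $\omega(k/K)\omega(k'/K)$, where $\omega$ is a fixed smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Since $N/(|d|M)\ll Z/K$, the mixed second derivative of the resulting weight is $O(Z^2/K^2)$. By partial summation, \eqref{eq:inner} is
\[
\ll\frac{Z^2}{K^2}\int_0^{2K}\!\!\int_0^{2K}|\Xi_\cL(u,u')|\,du\,du',
\qquad
\Xi_\cL(u,u')\coloneqq\sum_{\substack{(k,k')\in\cL\\k\le u,\ k'\le u'}}\xi(k)\overline{\xi(k')}.
\]

Given $\cL$ and $(n,n')$, the second basis vector $(y,y')$ is determined up to sign and up to multiples of $(n,n')$. So there are at most two choices with $0\le y<n$. Writing $r(\cL)=\#(\cL\cap(N,2N]^2)$, we see that the present terms contribute
\[
\ll Z^2\max_{u,u'}\sum_{[\Z^2:\cL]\le D}r(\cL)\,|\Xi_\cL(u,u')|.
\]
We apply Lemma~\ref{lm:lattice} twice. With $U=2N$ and $Q=1$ it gives $\sum r(\cL)^2\lessapprox N^4$. With $U=K$ and $Q=Z^6$, which is allowed by \eqref{eq:xi}, it gives
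\[
\sum_{\cL}|\Xi_\cL(u,u')|^2\lessapprox K^3+K^4/Z^6\ll K^4/Z^6.
\]
By Cauchy--Schwarz the contribution is $\lessapprox K^2N^2/Z$. This proves \eqref{eq:Omega}.
\end{proof}

\begin{lemma}\label{lm:II}
Under \eqref{eq:MN} we have $\sum_{k\le K}|T(k)|\lessapprox KXP^{-1/96}$.
\end{lemma}

\begin{proof}
If $MN<K$, the Weil bound suffices. Otherwise put $X_0=X+\max_{k\le K}|T(k)|$, so that $X\le X_0\lessapprox X$. Define $\xi(k)=\overline{T(k)}/X_0$ for $1\le k\le K$, and $\xi(k)=0$ elsewhere. Since $Z^6=\sqrt P$, Lemma~\ref{lm:major} shows that \eqref{eq:xi} holds for large $X$.

If $(m,n)=1$, every integer $k$ is uniquely of the form $xn+ym$ with $0\le x<m$. By \eqref{eq:tm}, we then have $F(k;mn)=F(x;m)F(y;n)$. Detecting coprimality by M\"obius inversion, we obtain
\[
\frac1{X_0}\sum_{k\le K}|T(k)|^2=\sum_g\mu(g)\sum_{\substack{m\sim M\\g\mid m}}\sum_{0\le x<m}\sum_{\substack{n\sim N\\g\mid n}}\sum_{y\in\Z}\alpha_mF(x;m)\,\beta_nF(y;n)\,\xi(xn+ym).
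\]
By the Weil bound and Lemma~\ref{lm:det}, each $g$ contributes $\lessapprox KXZ^{-1/2}$. We use this for $g\le Z^{1/4}$.

For any $m$ and $n$, the equation $xn+ym=k$ with $0\le x<m$ has $(m,n)$ solutions if $(m,n)\mid k$, and none otherwise. So at most $K$ pairs $(x,y)$ give a nonzero term. Hence each $g$ also contributes $\lessapprox KX/g^2$, and we use this for $g>Z^{1/4}$. Altogether
\[
\sum_{k\le K}|T(k)|^2\lessapprox KX^2Z^{-1/4}=KX^2P^{-1/48},
\]
and the lemma follows by Cauchy--Schwarz.
\end{proof}

\section{Proof of Theorem \ref{thm:sign}}\label{sec:sign}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
(1) The Sato--Tate measure of $[-\rho/2,\rho/2]$ is at most $\rho/\pi$. By Lemma~\ref{lm:vertical}, at most $(\rho/\pi+o(1))K\pi(X)$ pairs $(k,p)$ with $k\le K$ and $p\le X$ satisfy $|F(k;p)|\le\rho/2$. So, apart from at most $(2\rho/\pi+o(1))K$ values of $k$, at least half of the primes have $|F(k;p)|>\rho/2$. For these $k$,
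\[
\sum_{p\le X}|F(k;p)|\ge\frac\rho4\,\pi(X).
\]
By Theorem~\ref{thm:third}, we have $\cS(k;X)=o(\pi(X))$ after discarding a further $o(K)$ values. Since $1_{\pm t>0}\ge(|t|\pm t)/4$ on $[-2,2]$, the remaining $k$ satisfy $\pi^\pm(k;X)\ge(\rho/16-o(1))\pi(X)$.

(2) By Theorem~\ref{thm:log} and Lemma~\ref{lm:second} below, all but $o(K)$ integers $k\le K$ satisfy
\[
\cS(k;X)=o(\pi(X)),\qquad\sum_{p\le X}F(k;p)^2=(1+o(1))\pi(X).
\]
The claim follows from the inequality $1_{\pm t>0}\ge(t^2\pm2t)/8$ on $[-2,2]$.
\end{proof}

\begin{lemma}\label{lm:second}
Assume the Riemann hypothesis for the Dirichlet twists of $L$-functions of elliptic curves over $\Q$. For $2\le K\le X$,
\[
\sum_{k\le K}\Big|\sum_{p\le X}\big(F(k;p)^2-1\big)\Big|^2\ll K^{1/2}X^2(\log X)^2\log K.
\]
\end{lemma}

\begin{proof}
Put $\lambda_p=0$ for $p\mid2a$. For the other primes put
\[
C_p(t)=\sum_{h\bmod p}\leg{(h^2-4a)((t-h)^2-4a)}p,\qquad\lambda_p(t)=\frac{C_p(t)-p\,1_{t\equiv0}}{\sqrt p}.
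\]
Squaring \eqref{eq:jac} gives $\widehat\lambda_p(k)=F(k;p)^2-1$ for $p\nmid2a$.

If $t\equiv0$, the quartic is a square. If $t^2\equiv16a$, it equals $(h-t/2)^2(h+t/2)(h-3t/2)$. In both cases $\lambda_p(t)\ll p^{-1/2}$. In all other cases the quartic has distinct roots.

Now let $t=l/v$, with $l$ and $v$ as in \eqref{eq:hyp}. If $t(t^2-16a)=0$, then $E_Y(l,v)\ll1$. Otherwise the smooth projective model of
\[
y^2=(h^2-4a)((t-h)^2-4a)
\]
has genus one and two rational points at infinity. It is an elliptic curve $\mathcal E_t$ over $\Q$ with good reduction at the primes not dividing $2avl(l^2-16av^2)$, so its conductor is $X^{O(1)}$. At these primes $C_p(l\overline v)=-1-a_p(\mathcal E_t)$, and at the other primes $p>v$ we have $\lambda_p(l\overline v)\ll p^{-1/2}$.

The curve $\mathcal E_t$ is modular \cite{BCDT}, so Lemma~\ref{lm:grh} gives $E_Y(l,v)\ll\log X$. Thus \eqref{eq:hyp} holds, and Lemma~\ref{lm:farey} applies.
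\end{proof}

\appendix

\section{Generalization}

Lemma~\ref{lm:farey} applies whenever the Fourier transform in $k$, evaluated at a rational point, has square-root cancellation over primes. We give two further examples. The first needs no hypothesis.

\begin{proposition}
Let $f\in\Z[x]$ be primitive and irreducible, of degree $d\ge2$. For $2\le K\le X$,
\[
\sum_{k\le K}\bigg|\sum_{p\le X}\ \sum_{\substack{\nu\bmod p\\f(\nu)\equiv0}}e\Big(\frac{k\nu}p\Big)\bigg|^2\ll_fK^{1/2}X^2(\log X)^2\log K.
\]
\end{proposition}

\begin{proof}
Take $\lambda_p(t)=\sqrt p\,1_{f(t)\equiv0}$, so that $|\widehat\lambda_p(k)|\le d$. Then $E_Y(l,v)$ is at most the number of prime factors of the nonzero integer $v^df(l/v)$. This is $O_f(\log X)$, so \eqref{eq:hyp} holds.
\end{proof}

The second example concerns Birch sums. Its hypothesis follows from the Riemann hypothesis for Dedekind zeta functions, a proof of which is claimed in \cite{ERH}.

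\begin{proposition}
Assume the Riemann hypothesis for finite-order Hecke $L$-functions of imaginary quadratic fields. For $2\le K\le\sqrt X$,
\[
\sum_{k\le K}\bigg|\sum_{\substack{p\le X\\p\nmid k}}\frac1{\sqrt p}\sum_{x\bmod p}e\Big(\frac{k(x^3+x)}p\Big)\bigg|^2\ll K^{1/2}X^2(\log X)^2\log K.
\]
\end{proposition}

\begin{proof}
Take $\lambda_p(t)=\#\{x\bmod p:x^3+x\equiv t\}-1$. Then $\widehat\lambda_p(k)$ is the normalized Birch sum if $p\nmid k$, and is zero otherwise. It is $O(1)$ by Weil's bound.

Let $t=l/v$. If $x^3+x-t$ is irreducible over $\Q$, its Galois group is $S_3$, because its discriminant $-4-27t^2$ is negative. The two-dimensional representation of this group is induced from a cubic character of an imaginary quadratic field. Hence, apart from $O(\log X)$ primes, $\lambda_p(l\overline v)$ is the eigenvalue of a dihedral cusp form of weight one and level $X^{O(1)}$. Lemma~\ref{lm:grh} gives $E_Y(l,v)\ll\log X$.

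If the cubic has a rational root $r/s$ in lowest terms, then $v=s^3$ and $l=r(r^2+s^2)$. For given $v$, this happens for $O((Y/V)^{1/3})$ values of $l$, and for these we use $E_Y(l,v)\ll\sqrt Y$. Since $V\le X^{1/4}$, we have $(Y/V)^{1/3}\le\sqrt X/V$. So \eqref{eq:hyp} holds again.
\end{proof}

\end{document}
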